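# Complete axioms for synthetic Stone duality, algebraic geometry and domain theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Synthetic Stone duality, synthetic algebraic geometry and the synthetic domain theory of Sterling and Ye all rest on the quasi-coherence axiom. We show that three further axiom schemes, the same in each case, make these theories complete for the full higher-order logic of their intended models. These models are light condensed sets, the Zariski toposes of algebraically closed fields, and the Sterling–Ye sheaf toposes. Cherubini, Coquand, Geerligs and Moeneclaey conjectured that the axioms of synthetic Stone duality are already complete. We refute this, since the axioms do not prove Brouwer's continuity principle. We then prove that the unextended axioms are complete for universe-free set-level statements that are valid over every constructive base.

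## 1. Introduction

Synthetic algebraic geometry [CCH], synthetic Stone duality [CCGM] and the synthetic domain theory of [SY] each describe a sheaf topos by a few internal axioms. The main one is *quasi-coherence*, or *duality*: a presented algebra is the algebra of functions on its spectrum.

The basic question is whether such axioms capture everything true in the topos. The authors of [CCGM] conjecture that their system "is actually *complete* for the properties that are internally valid" in light condensed sets. Sterling and Ye seek axioms that "suffice to explain the behaviour of sheaf models of synthetic domain theory all at once".

**Previous results.** Soundness is known. Duality goes back to Kock and Blass and is due in general to Blechschmidt [B1, B2]. Coquand, Höfer and Sattler [CHS] construct higher models constructively. Barton and Commelin [BC] give other sound axioms for condensed sets.

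Towards completeness, Blechschmidt's general Nullstellensatz [B2] is a universal source of properties of a generic model, but it uses infinitary logic and an externally given theory. Sterling and Ye [SY2] strengthen duality to a definability principle, and show in the Sierpiński topos that duality alone misses a valid sentence. To my knowledge, no completeness theorem was known for any of the three finitary axiom systems, and the conjecture of [CCGM] was open.

**New results.**

* Theorem 1 gives complete axioms for the entire higher-order internal logic of the intended models.
* Theorem 2 characterises these toposes up to equivalence by elementary axioms.
* Theorem 3 refutes the conjecture of [CCGM] as stated, for a reason unrelated to Gödel incompleteness.
* Theorem 4 proves the conjecture for universe-free set-level statements when validity is read constructively. It also proves the analogues for algebraic geometry and domain theory.

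The positive results concern sets. I do not claim completeness for statements about untruncated types or univalent universes.

Section 4 adapts McLarty's method of extracting a category of sets from a topos with points [McL]; see also [Me]. Theorem 4 is analogous to the elimination theorems for choice sequences [HM]. The counterexample is in the spirit of topological countermodels to BD-N [Lu].

## 2. Definitions and statements

### Logic

A *topos* is an elementary topos with a natural numbers object. The symbol ⊢ denotes provability in intuitionistic higher-order logic [LS], with a base type R carrying the operations of an algebra. Axioms about arbitrary sets are schemes, in which the sets range over all subsets of arbitrary types.

A *model of ETCS* is a well-pointed topos 𝓑 in which epimorphisms split. We reason in 𝓑 as in ordinary mathematics. For the sites below, "φ holds in sheaves over 𝓑" unwinds to a higher-order statement about 𝓑. So "φ holds over every 𝓑" means that ETCS proves φ to be internally valid.

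### The three cases

| Case | Algebras | Presentations |
|---|---|---|
| (Stone) | Boolean algebras | countable |
| (Zar) | commutative rings | finite |
| (Dom) | σ-frames | countable |

Let k be an algebra in a topos. A countable presentation over k is a sequence of pairs in the free k-algebra k[ℕ]. A finite presentation is a finite list of pairs in some k[x₁,…,xₙ]. A presentation c presents a k-algebra A_c, and homomorphisms A_c → M are solutions of c in M.

These algebras exist in every topos. For σ-frames, take the frame with the same generators and relations, and then the sub-σ-frame generated by the generators. It has the required universal property because every σ-frame embeds in its frame of σ-ideals. Under countable choice it is the usual quotient of k[ℕ].

Let C_k be the category of presentations, with C_k(c,d) = Hom_k(A_d, A_c). It has finite limits, given countable choice in the countable cases. Its *structure presheaf* is 𝒪(c) = A_c. In sheaf models, R is always interpreted as 𝒪.

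A finite family (c_i → c) is a *basic cover* under the following condition.

* (Stone) The map A_c → ∏ A_{c_i} is injective.
* (Zar) A_{c_i} ≅ A_c[1/f_i] over A_c, where the f_i generate the unit ideal.
* (Dom) The family is a single isomorphism, or it is empty and A_c is trivial.

The sieves containing a basic cover form the *standard topology*. Write Std_𝓢(k) for its topos of sheaves over a base topos 𝓢. Over Set we obtain:

* light condensed sets, in case (Stone) with k = 2;
* the big Zariski topos of k, in case (Zar);
* the model Psh(ωEsp₊) of [SY, §10], in case (Dom) with k = 2.

A topology on C_k is *admissible* if it is subcanonical and the empty sieve covers the trivial algebra. In case (Dom) with k = 2, these give all the models of [SY, §10] on the countably presented site that satisfy 0 ≠ 1.

In a model of ETCS, call k a *ground algebra* if it is nontrivial and every nontrivial A_c has a k-homomorphism to k. In case (Zar) these are the algebraically closed fields. In the other cases the only one is 2. These examples qualify by the Nullstellensatz, the prime ideal theorem, and the spatiality of countably presented frames [H]. To see that there are no others, apply the definition to k/(a) and k[T]/(f) for rings, and to k/(a = 1) for lattices.

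### The existing axioms

For a presentation c over R, put Sp(c) = Hom_R(A_c, R). The theory **QC** says:

* 0 ≠ 1 in R;
* (Duality) for every c, evaluation A_c → R^{Sp(c)} is bijective.

In case (Dom) this is NT + SQCC of [SY]. The theory **QC⁺** adds:

* (Cov) Basic covers are jointly surjective on spectra.
* (LC) Every surjection onto Sp(c) has sections over the members of some basic cover of c.
* In case (Stone): R = 2, and dependent choice (DC).
* In case (Dom): DC, and ∀f: Sp(c) → ℕ. ∃n. ∀x. f(x) = n.

In case (Stone), QC⁺ is the set-level form of the four axioms of [CCGM], and we call it **SSD**. They use single maps as covers, which is equivalent because Sp turns finite products into sums. In case (Zar), QC⁺ is the set-level form of the three axioms of [CCH], with (Cov) saying that R is local.

### The new axioms

Call P ⊆ X *dense* if ∀x∈X. ¬¬(x∈P). Let **G** consist of the following three schemes.

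**(Pt) Every set has a least dense subset:**

¬¬∃D⊆X. [D is dense ∧ ∀P⊆X. (P is dense → ¬¬(D ⊆ P))].

**(Ch) Choice holds densely.** If ρ ⊆ X×Y has dense domain, then

¬¬∃σ⊆ρ. [σ is single-valued and has dense domain].

**(Gen) Spectra generate.** For every P ⊆ X,

[∀c. ∀f: Sp(c) → X. ¬¬∀s. f(s)∈P] → ¬¬∀x∈X. x∈P.

These use no new symbols or modalities.

### The theorems

**Theorem 1 (completeness).** *In each of the three cases, let φ be any sentence of higher-order logic.*

1. *QC⁺ + G ⊢ ¬¬φ if and only if φ holds in Std_𝓑(k) for every model 𝓑 of ETCS and every ground algebra k in 𝓑.*
2. *QC + G ⊢ ¬¬φ if and only if φ holds in Sh_𝓑(C_k, J) for all such 𝓑 and k and every admissible J.*

*Let T be any set of higher-order sentences not involving R. Both equivalences remain true if we require 𝓑 ⊨ T and add the axioms T^{¬¬}, which say that T holds in the ¬¬-sheaves.*

The models are two-valued, so the double negation can be removed by adding the scheme ¬¬φ → φ for sentences. Thus SSD + G with this scheme proves exactly the sentences that ETCS proves valid in light condensed sets. Taking T to be all true sentences gives exactly the sentences that are valid there.

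Call a topos *NS* if it is nondegenerate and every non-initial object has a *point*, that is, a global element.

**Theorem 2 (recognition).** *A topos with an algebra R is NS and satisfies QC + G if and only if it is equivalent to (Sh_𝓑(C_k, J), 𝒪) for a model 𝓑 of ETCS, a ground algebra k and an admissible J. It satisfies QC⁺ as well if and only if J is the standard topology.*

*In particular, a Grothendieck topos is equivalent to light condensed sets if and only if it is NS and satisfies SSD and (Gen).*

Let **Cont** be the sentence "every function ℕ^ℕ → ℕ is pointwise continuous".

**Theorem 3 (the original axioms are incomplete).** *Cont holds in light condensed sets. There is an NS Grothendieck topos, whose category of ¬¬-sheaves is Set, that satisfies SSD + Pt + Ch + ¬Cont. Moreover, Cont is not provable in homotopy type theory from the axioms of [CCGM].*

So adding T^{¬¬} for all classical truths T does not make SSD complete, and (Gen) cannot be omitted from Theorem 1.

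A *predicative statement* is a closed proposition of extensional Martin-Löf type theory with 0, 1, +, ℕ, Σ, Π, identity types, propositional truncation, effective quotients and the algebra R. It may contain schematic symbols for types, families and terms. It *holds* in a topos if it is true under every interpretation of these symbols. This includes statements beginning "for every set X" or "for every R-module M".

**Theorem 4 (the original axioms are constructively complete).** *For a predicative statement φ, the following are equivalent.*

1. *φ follows from QC⁺, that is, it holds in every topos satisfying QC⁺.*
2. *φ holds in Std_𝓢(k) for every topos 𝓢 and every algebra k in 𝓢. Here 𝓢 satisfies DC in cases (Stone) and (Dom), and k = 2 in case (Stone).*

For example, suppose a constructive external argument proves a predicative statement in the Zariski topos of an arbitrary ring. Then the statement has a synthetic proof from the three axioms of [CCH].

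## 3. Preliminaries

The first proposition is essentially known [B1, B2, CCH, CHS]. We include a proof because we need it over an arbitrary base.

**Proposition 3.1.** *Let 𝓢 and k be as in Theorem 4(2). Sheaves for any admissible topology on C_k satisfy QC. The standard topology is admissible, and Std_𝓢(k) satisfies QC⁺.*

*Proof.* The equation 0 = 1 holds only at stages covered by the empty sieve, so 0 ≠ 1.

A presentation over A_c defines a morphism d → c of C_k, and every morphism into c arises in this way. Consider the presheaf on C_k/c given by

(e → c) ↦ A_e ⊗_{A_c} A_d = 𝒪(e ×_c d).

Objectwise, it has the universal property of the presented 𝒪-algebra. It is also the exponential of 𝒪 by the representable y(d) over y(c), so it is a sheaf. Hence it is the presented 𝒪-algebra in sheaves. Its spectrum is the sheaf of solutions, which is y(d). So duality holds for it.

The case with no relations shows that free algebras are computed objectwise. Therefore every internal presentation at stage c comes from a presentation over A_c. In case (Zar) we first pass to a cover on which the numbers of generators and relations are constant. This proves QC.

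The standard topology is an admissible topology by the usual localisation argument in case (Zar), and trivially in case (Dom). For (Stone), note that in a pushout M ⊗_A M′ of Boolean algebras,

b ⊗ b′ = 0 if and only if b ≤ a and b′ ≤ ¬a for some a∈A.

This reduces by filtered colimits to finite power sets, where it is immediate. It follows that injections are stable under pushout, and that an injection A → M is the equaliser of M ⇉ M ⊗_A M. Thus basic covers are stable under pullback and 𝒪 is a sheaf. Representables are limits of copies of 𝒪, so they are sheaves too.

Locally on c, the internal basic covers of the presentation d → c are exactly the basic covers of d. In case (Stone) this uses the stability of injections. Now (Cov) and (LC) follow from the description of epimorphisms of sheaves.

In case (Stone), the covers {A/(a=0), A/(a=1)} show that 𝒪 = 2. For DC, take a tower of epimorphisms Z_{n+1} → Z_n and a section of Z₀ at stage c. Any basic cover can be combined into one injection. By DC in 𝓢, we obtain successive lifts along injections A_c → A_{c₁} → A_{c₂} → ⋯. The colimit is countably presented and A_c injects into it. Over this cover the lifts form a section of lim Z_n.

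In case (Dom), every epimorphism onto a representable splits, so DC lifts from 𝓢. A section of ℕ over d is constant on a basic cover, and hence is constant. ∎

**Lemma 3.2.** *QC⁺ proves the following.*

1. *If Sp(c) is empty, the empty family is a basic cover of c.*
2. *Every f: Sp(c) → ℕ is constant on each member of some basic cover. In particular, f is bounded.*

*Proof* (compare [CCGM, CCH]). If Sp(c) is empty, duality makes A_c trivial. This gives (1). In case (Dom), (2) is an axiom.

In the other cases, let e_n∈A_c correspond by duality to the characteristic function of f⁻¹(n). In case (Stone), A_c/(e_n = 0 : n∈ℕ) has empty spectrum and so is trivial. Hence e₀∨⋯∨e_m = 1 for some m.

In case (Zar), duality gives R[T]^{Sp(c)} ≅ R^{Sp(c)×R} ≅ A_c[T]. So the polynomials T^{f(x)} have bounded degree. Since 0 ≠ 1, f is bounded, and e₀+⋯+e_m = 1 for some m.

In both cases, the algebras A_c/(e_n = 1) for n ≤ m form the required cover. ∎

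## 4. The category of sets inside a model

Let 𝓔 be an NS topos. Its only subterminal objects are 0 and 1, so every sentence with global parameters is true or false. A true existential sentence has a global witness. A subobject is dense exactly when it contains all points. Hence a ¬¬-stable formula holds universally exactly when it holds at all points.

The schemes of G therefore have the following meanings in 𝓔.

* (Pt) Every object X has a least subobject ♭X containing all its points.
* (Ch) Every relation with dense domain contains a partial map with dense domain.
* (Gen) A subobject P ⊆ X equals X if every morphism Sp(c) → X, for every global presentation c, factors through P.

**Lemma 4.1.** *Let 𝓑 be a model of ETCS. Any NS topos of sheaves on a site in 𝓑 satisfies (Pt) and (Ch), and its objects with ♭X = X form a category equivalent to 𝓑. If k is a ground algebra and J is admissible, then Sh_𝓑(C_k, J) is NS and satisfies G.*

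*Proof.* Write Δ ⊣ Γ for constant sheaves and global sections. Distinct points have empty equaliser, so ΔΓX → X is monic. It is the least subobject containing all points, which proves (Pt). Each point of ΔI lies in exactly one summand, so ΓΔ ≅ id. This gives the equivalence.

A relation with dense domain relates every point of X to a point of Y. Choice in 𝓑 gives a selecting function ΓX → ΓY, and hence a partial map defined on ΔΓX. This proves (Ch).

A non-initial sheaf on (C_k, J) has a section at some c with A_c nontrivial. Restricting along a morphism 1 → c gives a point. The topos is nondegenerate because the sheaf 𝒪 has distinct points 0 and 1. Finally, (Gen) holds because the representables are spectra. ∎

For the rest of this section, let 𝓔 be any NS topos satisfying (Pt) and (Ch). Call D *discrete* if it has no proper dense subobject. We use the following consequence repeatedly:

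> (∗) If D is discrete and ψ is any formula, then ∀x∈D. ψ(x) holds if and only if ψ holds at each point of D.

Let 𝓑 be the full subcategory of discrete objects.

**Lemma 4.2.**

1. *𝓑 is a model of ETCS. It contains ℕ and is closed in 𝓔 under finite limits, subobjects and quotients. The inclusion has right adjoint ♭, so we have a geometric morphism 𝓔 → 𝓑.*
2. *For discrete D, the object ♭(X^D) is the exponential (♭X)^D of 𝓑.*
3. *The functor ♭ has a right adjoint ∇, with ♭∇ ≅ id. It identifies 𝓑 with the ¬¬-sheaves of 𝓔.*

*Proof.* The object ♭X is discrete by minimality. If D is discrete and f: D → X, then f⁻¹(♭X) is dense, so f factors through ♭X. Thus ♭ is right adjoint to the inclusion.

The objects 1 and 1+1 are discrete. So is ℕ, because ♭ℕ contains 0 and is closed under successor. Quotients of discrete objects are discrete, because dense subobjects pull back to dense subobjects.

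Let U be a subobject of a discrete D. Then U ∪ ¬U is dense, so U is complemented. If V is dense in U, then V ∪ ¬U is dense in D, so V = U. Hence U is discrete.

If P is dense in a product D×D′ of discrete objects, two applications of (∗) give P = D×D′. So 𝓑 is closed under finite limits, and (2) follows from the adjunction. Thus 𝓑 is a topos, with subobject classifier 1+1.

Two maps of 𝓑 that agree on points have a dense equaliser, so 𝓑 is well-pointed. An epimorphism of 𝓑 is epic in 𝓔. By (Ch) it has a section on a dense subobject of its codomain, and that subobject is the whole codomain. This proves (1).

Let ∇D be the ¬¬-sheafification of D. A discrete D has decidable equality, so it embeds densely in ∇D, and ♭∇D = D. Every map ♭X → D extends uniquely to X → ∇D, and every map X → ∇D restricts to ♭X → D. So ♭ ⊣ ∇. Finally, a ¬¬-sheaf X is the sheafification of its dense subobject ♭X. ∎

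Let R be an algebra in 𝓔. Since ♭ preserves finite limits and ℕ-th powers, k = ♭R is an algebra in 𝓑. Likewise ♭ sends the internal category C_R to a category in 𝓑. We use superscripts to distinguish the algebras A^R_c formed in 𝓔 from the algebras A^k_c formed in 𝓑.

**Lemma 4.3.** *There is an isomorphism of categories ♭(C_R) ≅ C_k, under which ♭(A^R_c) ≅ A^k_c naturally in c.*

*Proof.* Let D be a k-algebra in 𝓑. By Lemma 4.2, its operations extend uniquely to ∇D, including those of arity ℕ. The map k → D extends uniquely to R → ∇D. Maps into ∇D are equal if they agree on points. Therefore ∇D is an R-algebra, and for every R-algebra M we have a bijection of external hom-sets

Hom_R(M, ∇D) ≅ Hom_k(♭M, D). (†)

Take M free on ℕ, or on a finite initial segment of ℕ. The generating object is discrete, so (†) shows that ♭M is the free k-algebra on the same generators. Relations are also indexed by a discrete object. Hence global presentations over R are the same as presentations over k.

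A global family of generators in any R-algebra M takes its values in ♭M. By (∗), it solves c in M if and only if it solves c in ♭M. Applying this to ∇D and using (†) shows that ♭(A^R_c) has the universal property of A^k_c. Applying it to A^R_c and a second presentation d identifies the homomorphisms A^R_d → A^R_c with the homomorphisms A^k_d → A^k_c.

The canonical comparison maps are morphisms of 𝓑, and we have shown that they are bijective on points. Since 𝓑 is well-pointed, they are isomorphisms. ∎

## 5. Proofs of Theorems 1 and 2

### Proof of Theorem 2

The sheaf toposes satisfy the stated axioms by Proposition 3.1 and Lemma 4.1.

Conversely, let 𝓔 be NS and satisfy QC + G. Take 𝓑 and k as in Section 4, and put C = C_k.

**Step 1: k is a ground algebra.** It is nontrivial because 0 ≠ 1. Suppose A^k_c has no k-homomorphism to k. By Lemma 4.3, Sp(c) has no point, so it is initial. By duality A^R_c is trivial, and hence so is A^k_c.

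**Step 2: the spectra form a flat diagram.** By Lemma 4.3, Sp restricts to an internal diagram in 𝓔 on the category C of 𝓑. Duality gives

Hom_R(A_d, A_c) ≅ Hom_R(A_d, R^{Sp(c)}) ≅ Sp(d)^{Sp(c)}.

Applying ♭, we obtain

C(c,d) ≅ ♭(Sp(d)^{Sp(c)}). (‡)

The diagram preserves finite limits. Indeed, the usual presentation of a pushout is the same over k and over R, and Sp turns pushouts into pullbacks and the initial algebra into 1. By (∗), flatness can be checked on global objects and arrows of C, so the diagram is flat.

Diaconescu's theorem over the base 𝓑 [J, B3.2] says that a flat diagram induces a geometric morphism 𝓔 → [C^op, 𝓑]. Its inverse image L and direct image N are

LF = F ⊗_C Sp and (NX)(c) = ♭(X^{Sp(c)}).

**Step 3: the counit LNX → X is invertible.** Put

W = Σ_{c∈C, f∈NX(c)} Sp(c).

The object LNX is the quotient of W by the relations

(c, f∘Sp(u), s) ∼ (d, f, Sp(u)(s)) for u: c → d.

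The evaluation map W → X is epic by (Gen). It remains to show that its kernel pair is contained in that of W → LNX.

The object indexing the sum W is discrete. By (∗), we may therefore fix global maps f: Sp(c) → X and g: Sp(d) → X. We must show that the two maps

Sp(c) ×_X Sp(d) → LNX

agree. By (Gen), it suffices to test this on a morphism from some Sp(e). By (‡), such a morphism has the form (Sp(u), Sp(v)), with f∘Sp(u) = g∘Sp(v). Call this common composite h. Both maps send s∈Sp(e) to the class of (e, h, s), so they agree.

Thus N is fully faithful, and 𝓔 is a subtopos of [C^op, 𝓑]. Hence 𝓔 ≃ Sh_𝓑(C, J) for a topology J in 𝓑 [J, C2.4]. A sieve U on c is J-covering exactly when

Σ_{u∈U} Sp(dom u) → Sp(c)

is epic.

By (‡), N(Sp(c)) is the representable on c, so J is subcanonical. The trivial algebra has empty spectrum, so J is admissible. By duality and Lemma 4.3, (NR)(c) ≅ A^k_c. So R corresponds to 𝒪.

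**Step 4: under QC⁺, J is standard.** A finite family in C is a basic cover in 𝓑 if and only if it is one in 𝓔. In cases (Zar) and (Dom), the condition asserts equations and the existence of elements and isomorphisms. These have global witnesses, so Lemma 4.3 applies. In case (Stone), R = 2, so A^R_c is a quotient of ℕ and is discrete. Injectivity then has the same meaning on both sides, by (∗).

By (Cov), every standard covering sieve is therefore J-covering.

Conversely, let U be a J-covering sieve on c. By (LC), there are a basic cover (v_i: c_i → c) and lifts

Sp(c_i) → Σ_{u∈U} Sp(dom u).

Let g_i: Sp(c_i) → U be the first component of the lift. Its image is a subobject of the discrete object U, so it is a set I of 𝓑.

If I were infinite, choice in 𝓑 would give a surjection I → ℕ. We would get an unbounded map Sp(c_i) → ℕ, contrary to Lemma 3.2. So I is finite.

By Lemma 3.2 again, we can refine the cover so that each g_i is constant, discarding members with empty spectrum. By (‡), each v_i then factors through a member of U. So U contains a basic cover.

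The last assertion of the theorem follows from Lemma 4.1. In an NS Grothendieck topos, (Pt) and (Ch) hold automatically and 𝓑 ≃ Set. ∎

### Proof of Theorem 1

The sheaf models satisfy the axioms and are two-valued. This gives the forward implications.

Let Th be either theory, and suppose Th ⊬ ¬¬φ. Then Th + ¬φ is consistent. Apply Henkin's construction, alternating two steps countably often: extend to a maximal consistent set of sentences, and adjoin a witnessing constant for each existential sentence in that set. Both steps preserve consistency in intuitionistic logic. The resulting theory contains ψ or ¬ψ for every sentence ψ, and has a witness for each of its existential sentences.

Let 𝓔 be its syntactic topos [LS, Part II]. The objects of 𝓔 are definable subsets of types, so the axiom schemes apply to all of them. If X is not initial, the theory does not contain ¬∃x. x∈X. It therefore contains ∃x. x∈X, and X has a point.

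So 𝓔 is NS and satisfies Th + ¬φ. By Theorem 2, it is one of the stated sheaf models, and φ fails in it.

For the relative version, Lemmas 4.1 and 4.2(3) identify the base 𝓑 with the ¬¬-sheaves of 𝓔. Thus 𝓔 ⊨ T^{¬¬} if and only if 𝓑 ⊨ T, and the same argument applies. ∎

## 6. Proof of Theorem 4

The implication (1) ⇒ (2) is Proposition 3.1. For the converse, we build the sheaf model inside a given model of the axioms, with R itself as the base algebra. No assumption about points is made.

**Proposition 6.1 (embedding).** *Let (𝓔, R) satisfy QC⁺. Then*

Y: 𝓔 → Std_𝓔(R), (YX)(c) = X^{Sp(c)},

*is a fully faithful functor. It preserves finite limits, dependent products, finite sums, images, quotients of equivalence relations and ℕ. It sends R to 𝒪.*

*Proof.* We reason internally in 𝓔. Let 1 be the terminal object of C_R, so that Sp(c) = C_R(1,c).

*YX is a sheaf.* Let U be a covering sieve on c, and let (f_u) be a matching family on U. By (Cov), every x: 1 → c factors through a member of U, so it belongs to U. Define f(x) = f_x ∈ X. The matching condition gives f(u∘s) = f_u(s) for all u∈U and s∈Sp(dom u). So f is an amalgamation, and it is clearly the only one.

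*Y is fully faithful and preserves limits.* For a sheaf F, put PF = F(1). A natural transformation θ: F → YX satisfies

θ_c(t)(x) = θ₁(F(x)(t)).

Conversely, this formula extends any map θ₁: F(1) → X to a natural transformation. So P ⊣ Y. The functor P is left exact, and the counit PY → id is invertible.

*Y preserves dependent products.* Take f: X → X′ and Z → X in 𝓔, and a sheaf F over YX′. Then, naturally in F,

Hom_{YX′}(F, YΠ_f Z) ≅ Hom_{X′}(PF, Π_f Z) ≅ Hom_X(PF ×_{X′} X, Z) ≅ Hom_{YX}(F ×_{YX′} YX, YZ).

The last step uses left exactness of P. Hence YΠ_f Z ≅ Π_{Yf} YZ.

*Y preserves epimorphisms.* Let Z → X be surjective and let f∈(YX)(c). Apply (LC) to the pullback of Z along f. It shows that f lifts to Z on a basic cover. So YZ → YX is an epimorphism of sheaves. A left exact functor between toposes that preserves epimorphisms also preserves images and quotients of equivalence relations.

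*Y preserves 0.* If Y0 has a section at c, then Sp(c) is empty. By Lemma 3.2(1), the empty sieve covers c. So Y0 is initial.

*Y preserves ℕ.* The natural numbers object of Std_𝓔(R) is the constant sheaf on ℕ. Its canonical map to Yℕ respects zero and successor. This map is epic by Lemma 3.2(2). It is monic because distinct numerals have equaliser Y0 = 0.

*Y preserves binary sums.* The subobjects YX and YX′ of Y(X+X′) have intersection Y0 = 0. They cover, by Lemma 3.2(2) applied to composites Sp(c) → X+X′ → {0,1}.

Finally, duality gives an isomorphism of algebras (YR)(c) = R^{Sp(c)} ≅ A_c = 𝒪(c). ∎

Now assume (2). Let (𝓔, R) satisfy QC⁺, and fix an interpretation of the schematic symbols of φ in 𝓔. Applying Y gives an interpretation in Std_𝓔(R).

Since Y preserves every type former, the truth value of φ there is Y⟦φ⟧. The pair (𝓔, R) is an allowed base in (2), so Y⟦φ⟧ ≅ 1. As Y is fully faithful, ⟦φ⟧ ≅ 1. This proves Theorem 4. ∎

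## 7. Proof of Theorem 3

### Cont holds in light condensed sets

Let K be a light profinite set. At stage K, a function ℕ^ℕ → ℕ is a continuous map F: K×ℕ^ℕ → ℕ, because metrizable spaces embed fully faithfully in light condensed sets. An argument is a continuous map α: K → ℕ^ℕ.

Each x₀∈K has a neighbourhood V and a number m such that F(x,β) = F(x,α(x)) whenever x∈V and β agrees with α(x) below m. By compactness, one m works on all of K. This is the required modulus at stage K.

### A larger site

Let 𝒦 be the essentially small category of spaces X = ⋃ X_n with the inductive limit topology, where X₀ ⊆ X₁ ⊆ ⋯ are light profinite sets.

We use the standard facts about such k_ω-spaces [FT]. They are Hausdorff, and every compact subset lies in some X_n. The class 𝒦 is closed under closed subspaces, finite topological products and countable sums. Each X∈𝒦 is hereditarily Lindelöf, being a countable union of second countable subspaces.

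Each X∈𝒦 is also zero-dimensional. Indeed, let U be open. A clopen subset of X_n contained in U extends to a clopen subset of X_{n+1} contained in U, and the union of successive extensions is clopen in X.

Two consequences follow.

**(a)** Every open cover of X is refined by a countable clopen partition.

**(b)** Up to isomorphism, the proper maps Z → X in 𝒦 are the projections from closed subspaces of X×2^ℕ.

To see (b), note that the complement of the diagonal in Z×Z is Lindelöf. So countably many clopens separate the points of Z, giving a continuous injection Z → 2^ℕ. The resulting map Z → X×2^ℕ is injective and proper, and hence is a closed embedding.

Declare a countable family (Z_i → X) to be a cover if ∐ Z_i → X is a proper surjection. These families are stable under pullback and composition. The topology is subcanonical, since proper surjections are quotient maps. By (a), open covers generate covering sieves. The constant sheaf on a countable set is represented by that set with the discrete topology.

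Put 𝓕 = Sh(𝒦). It is NS, because nonempty spaces have points and the empty family covers the empty space. By Lemmas 4.1 and 4.2, it satisfies (Pt) and (Ch), and its category of ¬¬-sheaves is Set.

### 𝓕 satisfies SSD

Take R = 2, and identify the free Boolean algebra 2[ℕ] with the countable set Clop(2^ℕ). A presentation at stage X amounts to relations r_n = 0, where each r_n: X → Clop(2^ℕ) is locally constant. Its spectrum is represented by

Z = {(x,s) ∈ X×2^ℕ : s ∉ r_n(x) for all n}.

Every closed subspace of X×2^ℕ has this form, since its complement is a countable union of clopen rectangles. By (b), the spectra at stage X are exactly the proper maps to X.

*Duality.* Elements of the presented algebra are locally given by a fixed clopen b ⊆ 2^ℕ. Suppose b defines the zero function on Z. For each x, compactness gives m with b ⊆ r₀(x) ∪ ⋯ ∪ r_m(x). This inclusion holds on a neighbourhood of x. So b is locally zero in the presented algebra, and evaluation is injective.

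Now let f: Z → 2 be continuous. For a clopen b, let U_b be the set of x such that f agrees with the characteristic function of b on the fibre Z_x. It is open because Z → X is a closed map. The sets U_b cover X, since every clopen of Z_x extends to a clopen of 2^ℕ. So evaluation is locally surjective.

*(Cov).* It suffices to treat a single injection of presented algebras at stage X. It corresponds to a map Z′ → Z over X, which is proper. Restricting to a point x of X shows that Clop(Z_x) → Clop(Z′_x) is injective. So Z′_x → Z_x is onto, by Stone duality. Thus Z′ → Z is a proper surjection, and hence a cover.

*(LC).* An epimorphism onto Z has sections over a cover of Z. These combine into a section over one proper surjection Z′ → Z. The composite Z′ → X is proper, so Z′ is a spectrum at stage X. By duality, the corresponding algebra map is injective.

*(DC).* Take a tower of epimorphisms and a section of its bottom object at stage X. Choose successive lifts over proper surjections

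⋯ → Z₂ → Z₁ → X.

By (b), their inverse limit is a closed subspace of X×(2^ℕ)^ℕ. So it lies in 𝒦 and is proper over X. It maps onto X, because each fibre is an inverse limit of nonempty compact Hausdorff spaces. Over this cover, the lifts form a section of the limit of the tower.

### Cont fails in 𝓕

Let X = (ℕ×ℕ) ∪ {∞} be the sequential fan. The points (m,n) are isolated. The basic neighbourhoods of ∞ are the sets {∞} ∪ {(m,n) : n ≥ h(m)}, for h∈ℕ^ℕ. This space is the inductive limit of its compact subspaces {∞} ∪ ({0,…,m}×ℕ), so it lies in 𝒦.

Define F: X×ℕ^ℕ → {0,1} by

F(∞, α) = 0, and F((m,n), α) = 1 if and only if α(m) > n.

Let K ⊆ X and L ⊆ ℕ^ℕ be compact. Only finitely many first coordinates m occur in K, and each coordinate is bounded on L. So on K×L the function F vanishes outside finitely many clopen slices {(m,n)}×L. It is continuous on each of these slices, and hence on K×L.

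It follows that F∘g is continuous for every Z∈𝒦 and every continuous g: Z → X×ℕ^ℕ. Thus F is an internal function ℕ^ℕ → ℕ at stage X. Its value at the zero sequence is 0.

Suppose Cont holds. Then there are a proper surjection q: Z → X and a continuous M: Z → ℕ such that

F(q(z), β) = 0 whenever β vanishes below M(z).

The fibre q⁻¹(∞) is compact, so M ≤ m on it for some m. The set q({z : M(z) > m}) is closed and misses ∞. It therefore misses (m,n) for some n.

Choose z above (m,n), so that M(z) ≤ m. Let β(m) = n+1, and let β be zero elsewhere. Then β vanishes below M(z), but F(q(z), β) = 1. This is a contradiction. Since 𝓕 is two-valued, it satisfies ¬Cont.

### Homotopy type theory

By Shulman [Sh], homotopy type theory has an interpretation in every Grothendieck ∞-topos, under the usual assumption of inaccessible cardinals for its universes. Consider the ∞-topos of sheaves on 𝒦. Its 0-truncated objects form 𝓕.

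The first two axioms of [CCGM] concern only sets, so they hold. The other two are local choice and dependent choice for arbitrary types. The proofs of (LC) and (DC) above apply unchanged to effective epimorphisms of ∞-sheaves, choosing each lift together with its witnessing homotopy.

The sentence Cont concerns only sets, so it fails in this model. This completes the proof of Theorem 3. ∎

## References

[B1] I. Blechschmidt, *Using the internal language of toposes in algebraic geometry*, PhD thesis, 2017; arXiv:2111.03685.

[B2] I. Blechschmidt, *A general Nullstellensatz for generalized spaces*, unpublished note, 2020.

[BC] R. Barton and J. Commelin, *Condensed type theory*, lectures and Lean formalisation, 2024.

[CCGM] F. Cherubini, T. Coquand, F. Geerligs and H. Moeneclaey, *A foundation for synthetic Stone duality*, TYPES 2024, LIPIcs 336; arXiv:2412.03203.

[CCH] F. Cherubini, T. Coquand and M. Hutzler, *A foundation for synthetic algebraic geometry*, Math. Struct. Comput. Sci. 34 (2024), 1008–1053.

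[CHS] T. Coquand, J. Höfer and C. Sattler, *Constructive higher sheaf models with applications to synthetic mathematics*, LICS 2026; arXiv:2605.15126.

[FT] S. P. Franklin and B. V. Smith Thomas, *A survey of k_ω-spaces*, Topology Proc. 2 (1977).

[H] R. Heckmann, *Spatiality of countably presentable locales (proved with the Baire category theorem)*, Math. Struct. Comput. Sci. 25 (2015).

[HM] G. van der Hoeven and I. Moerdijk, *Sheaf models for choice sequences*, Ann. Pure Appl. Logic 27 (1984).

[J] P. T. Johnstone, *Sketches of an Elephant*, Oxford University Press, 2002.

[LS] J. Lambek and P. J. Scott, *Introduction to Higher Order Categorical Logic*, Cambridge University Press, 1986.

[Lu] R. Lubarsky, *On the failure of BD-ℕ and BD, and an application to the anti-Specker property*, J. Symbolic Logic 78 (2013).

[McL] C. McLarty, *Elementary axioms for canonical points of toposes*, J. Symbolic Logic 52 (1987).

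[Me] M. Menni, *The Unity and Identity of decidable objects and double-negation sheaves*, arXiv:1911.13139.

[Sh] M. Shulman, *All (∞,1)-toposes have strict univalent universes*, arXiv:1904.07004.

[SY] J. Sterling and L. Ye, *Domains and classifying topoi*, arXiv:2505.13096.

[SY2] J. Sterling and L. Ye, *A definability principle for coherent theories and computability structures in arithmetic*, arXiv:2612.03871.
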